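\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\defn}{\textbf}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Gp}{\mathsf{Gp}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EExt}{\mathbb{E}\mathrm{xt}}
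\newcommand{\Ld}{\mathrm{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title{The Yoneda isomorphism commutes with homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a homological Yoneda lemma in which neither the functor nor the coefficients need be abelian. It holds for every functor from a Barr-exact category to a pointed Barr-exact category which preserves quotients of equivalence relations and pullbacks of split epimorphisms along regular epimorphisms. For semiabelian codomains these conditions are also necessary. In particular, the theorem of Peschke and Van der Linden extends from functors with values in abelian groups to all sequentially right exact functors between semiabelian categories. As an application, we obtain a universal coefficient theorem for arbitrary subvarieties of a semiabelian variety.
\end{abstract}

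\keywords{Yoneda's lemma, semiabelian category, Kan complex, non-abelian cohomology, derived functor}

\maketitle

\section*{Introduction}

By Yoneda's lemma, the value of a functor $T$ at an object $X$ can be read off from the natural transformations $\Hom(X,-)\Rightarrow T$. For right exact functors on abelian categories there is a derived form, $\Nat(\mathrm{Ext}^n(X,-),T)\cong \Ld_nT(X)$, due to Yoneda~\cite{Yoneda} and Hilton--Rees~\cite{HR}. Peschke and Van der Linden traced it back to a statement about arbitrary complexes, and carried that statement over to semiabelian domains. Their \defn{homological Yoneda lemma}~\cite[Lemmas 1.1 and 4.2]{PV} says that
\begin{equation}\label{eq:PV}
\Nat\bigl(\Ho^n\Hom_\X(S,-)|_{\Ab(\X)},\,T|_{\Ab(\X)}\bigr)\cong \Ho_nTS
\end{equation}
for a simplicial object $S$ in a semiabelian category $\X$ and a sequentially right exact functor $T\colon\X\to\Ab$. Here $\Ab(\X)$ is the category of abelian objects of $\X$.

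It is essential for \eqref{eq:PV} that the codomain of $T$ is abelian, because the left hand side depends only on the abelianisation of $S$. For instance, let $T$ be the identity functor on groups, let $S$ be the loop group of the $2$-sphere, and let $n=2$. Then the left hand side vanishes, while the right hand side is $\pi_3(\mathbb S^2)=\ZZ$. The reflectors onto non-abelian varieties of groups, whose derived functors are the Baer invariants, are likewise not covered.

In this paper we remove that restriction. To a Kan simplicial object $S$ in a Barr-exact category $\X$ and an \emph{arbitrary} object $Y$ of $\X$ we attach pointed sets $\HH^n(S,Y)$. They are homotopy invariants of $S$; see Theorem~\ref{thm:homotopy}. In a Mal'tsev category they agree with ordinary cohomology when $n\geq1$ and $Y$ is an abelian group object; see Theorem~\ref{thm:abelian}. Our main result is the \emph{homotopical} Yoneda lemma, Theorem~\ref{thm:main}. For a functor $T$ from $\X$ to a pointed variety it reads
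\[
\Nat(\HH^n(S,-),T)\cong\pi_nTS,
\]
and it has a version for every pointed Barr-exact codomain. The hypothesis is that $T$ is \emph{simplicially right exact}: it preserves quotients of equivalence relations, as well as pullbacks of split epimorphisms along regular epimorphisms. The proof rests on the observation that every horn object of $S$ is an iterated pullback of this kind.

For a semiabelian codomain, $\pi_n$ is Moore homology and the result is sharp. A functor satisfies the formula in all degrees if and only if it does so in degrees $0$ and $1$, if and only if it is simplicially right exact; see Theorem~\ref{thm:converse}. All sequentially right exact functors between semiabelian categories qualify, and \eqref{eq:PV} is a special case. The class of functors is strictly larger than that of~\cite{PV} even when the codomain is $\Ab$; see Example~\ref{ex:larger}. We deduce a non-abelian Yoneda--Hilton--Rees formula, Theorem~\ref{thm:derived}. We also prove the universal coefficient theorem and the acyclicity criterion of~\cite[Section~6]{PV} for subvarieties which need not be abelian.

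On the additive side, the homological Yoneda lemma is closely related to Auslander's theory of coherent functors~\cite{Auslander}; for recent developments see~\cite{Martsinkovsky,BS}. The closest non-additive result known to us, besides~\cite{PV}, is due to Goedecke and Van der Linden~\cite{GV}, who express the derived functors of any Birkhoff reflector as limits over categories of higher extensions. Culot--Everaert~\cite{CE} and Afsa--Van der Linden~\cite{AV} compute the same functors from \v Cech complexes. These results concern Birkhoff reflectors and resolutions of an object, and they involve no cohomology with non-abelian coefficients. Our pullback condition is borrowed from categorical Galois theory, where it is a known property of Birkhoff reflectors~\cite{EG,GR}. The long exact sequences and the higher central extensions of~\cite{PV} are not treated here.

\subsection*{Organisation of the Paper}
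Section~\ref{sec:main} contains the definition of $\HH^n$ and the proof of the homotopical Yoneda lemma. Section~\ref{sec:background} lists the facts we need about Mal'tsev and semiabelian categories. In Section~\ref{sec:cohomology} we prove homotopy invariance and compare $\HH^n$ with ordinary cohomology. Section~\ref{sec:semiabelian} treats semiabelian codomains, the converse of the main theorem, and derived functors. Section~\ref{sec:UCT} is devoted to universal coefficients. Appendix~\ref{sec:appendix} recalls the classical simplicial notions and fixes their notation.

\section{Yoneda's Isomorphism Commutes with Homotopy: Barr-Exact Case}\label{sec:main}

In this section we prove the homotopical Yoneda lemma, Theorem~\ref{thm:main}.

Throughout, `exact' means Barr exact~\cite{Barr}, and categories are locally small. The kernel pair of a morphism $g$ is written $(\Eq(g),r_1,r_2)$. From now on, $\Nat$ refers to natural transformations of functors with values in the category $\Set_*$ of pointed sets. Kan objects $S$, their horn morphisms $\lambda_I\colon S_m\to\Lambda^m_IS$, the quotient $q\colon S_n\to Q_nS$ by the homotopy relation, and the objects $Z_n$ and $\pi_n$ are as in Appendix~\ref{sec:appendix}.

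\begin{definition}\label{def:sre}
A \defn{half-split pullback} is a pullback square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{W\ar[r]^-{p'}\ar[d]_-{f'} & E\ar[d]^-{f}\\ D\ar[r]_-{p} & B}}
\end{equation}
in which $p$ is a regular epimorphism and $f$ has a section $s$. We write $s'$ for the section of $f'$ with $p's'=sp$. A functor $T$ between exact categories is \defn{simplicially right exact} if
\begin{enumerate}
\item[(R1)] it preserves coequalisers of equivalence relations, and
\item[(R2)] it sends half-split pullbacks to pullbacks.
\end{enumerate}
A functor $F\colon\X\to\Set_*$ is \defn{separated} if $FW\to FE\times FD$ is injective for every half-split pullback.
\end{definition}

By (R1), such a $T$ preserves regular epimorphisms. If its codomain is pointed, then each functor $\Hom(U,T-)$ is separated by (R2).

Building a horn one face at a time is a standard device; compare~\cite{EGV}. What matters below is that the order of the faces can be chosen so that every step is half-split.

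\begin{lemma}\label{lem:horn}
Let $S$ be a Kan object in an exact category, and let $I$ be a non-empty proper subset of $[m]$.
\begin{enumerate}[(i)]
\item The morphism $\lambda_I\colon S_m\to\Lambda^m_IS$ is a regular epimorphism.
\item If $T$ satisfies \emph{(R2)}, the canonical morphism $T\Lambda^m_IS\to\Lambda^m_ITS$ is invertible.
\item If $F$ is separated, then $F\Lambda^m_IS\to\prod_{i\in I}FS_{m-1}$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $|I|\geq2$ and let $j\in I$. Put $J=I\setminus\{j\}$ and $J'=\delta_j^{-1}(J)$, where $\delta_j\colon[m-1]\to[m]$ is the injection omitting $j$. Then $J'$ is a non-empty proper subset of $[m-1]$. With $L^m_I\subset\Delta^m$ as in~\ref{app:horns}, we have $\delta_j^{-1}(L^m_J)=L^{m-1}_{J'}$. So $L^m_I$ is obtained by gluing $\Delta^{m-1}$ to $L^m_J$ along $L^{m-1}_{J'}$. For any simplicial object $S$ this gives a pullback
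\begin{equation}\label{eq:horn}
\vcenter{\xymatrix@C=3.5em{\Lambda^m_IS\ar[r]\ar[d] & \Lambda^m_JS\ar[d]^-{\delta_j^*}\\ S_{m-1}\ar[r]_-{\lambda_{J'}} & \Lambda^{m-1}_{J'}S.}}
\end{equation}

We prove (i) by induction on $m$. For $m=1$ it is the Kan condition. For $m\geq2$ the bottom arrow of each square \eqref{eq:horn} is a regular epimorphism by induction, hence so is the top arrow. Every $\lambda_I$ is some $\lambda_{\hat k}$ followed by such top arrows, and (i) follows.

Since $I$ is non-empty and proper, we may choose $j\in I$ adjacent to some $j'\in[m]\setminus I$. Let $\sigma\colon[m]\to[m-1]$ be the surjection identifying $j$ and $j'$, so that $\sigma\delta_j=1$. Each $i\in J$ is the only preimage of $\sigma(i)$, and $\sigma(i)\in J'$. Hence $\sigma$ sends a simplex which omits $i$ to one which omits $\sigma(i)$, and restricts to a retraction $L^m_J\to L^{m-1}_{J'}$. This retraction induces a section of $\delta_j^*$. So, for this $j$, the pullback \eqref{eq:horn} is half-split.

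Now (ii) and (iii) follow by induction on $|I|$, for all $m$ at once. Both are trivial for $|I|=1$. For the inductive step of (ii), apply $T$ to \eqref{eq:horn} and compare with the square \eqref{eq:horn} of $TS$. For that of (iii), use the injection $F\Lambda^m_IS\to F\Lambda^m_JS\times FS_{m-1}$.
\end{proof}

\begin{proposition}\label{prop:Q}
If $T$ is simplicially right exact and $S$ is Kan, then $TS$ is Kan, and $Tq\colon TS_n\to TQ_nS$ is the quotient of $TS_n$ by the homotopy relation. Thus $Q_nTS\cong TQ_nS$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:horn}(ii), the horn morphisms of $TS$ are the $T\lambda_I$. These are regular epimorphisms, so $TS$ is Kan.

Let $\lambda=\lambda_{\widehat{n+1}}$ be the horn morphism on $S_{n+1}$ which omits the last face, and let $R$ be the homotopy relation on $S_n$. By Lemma~\ref{lem:relation}, $d_{n+1}$ induces a regular epimorphism $\Eq(\lambda)\to R$. For a morphism $g$ with domain $TS_n$ we have:
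\begin{align*}
g\text{ factors through }Q_nTS
&\iff g\circ Td_{n+1}\text{ factors through }T\lambda\\
&\iff g\circ Td_{n+1}\text{ coequalises }T\Eq(\lambda)\rightrightarrows TS_{n+1}\\
&\iff g\text{ coequalises }TR\rightrightarrows TS_n\\
&\iff g\text{ factors through }Tq.
\end{align*}
The first equivalence is Lemma~\ref{lem:relation} for $TS$. The second and fourth are (R1). The third holds because $T\Eq(\lambda)\to TR$ is an epimorphism.
\end{proof}

\begin{definition}[Cohomology with arbitrary coefficients]\label{def:H}
Let $S$ be a Kan object in an exact category $\X$, and let $n\geq0$. For $Y$ in $\X$ put
\[
C^n(S,Y)=\Hom_\X(S_n,Y)\sqcup\{*\},
\]
where any composite with $*$ is understood to be $*$. A morphism $z\colon S_n\to Y$ is a \defn{cocycle} if $z=\bar zq$ for some, necessarily unique, $\bar z\colon Q_nS\to Y$. It is a \defn{coboundary} if it factors through one of the faces $d_i\colon S_n\to S_{n-1}$.

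A family of equivalence relations $\sim$, one on each set $C^n(S,Y)$, is \defn{admissible} if:
\begin{enumerate}
\item[(C1)] $a\sim*$ for every coboundary $a$;
\item[(C2)] $a\sim b$ implies $ga\sim gb$, for every $g\colon Y\to Y'$;
\item[(C3)] given a half-split pullback \eqref{eq:square} and $a,b\in C^n(S,W)$, if $p'a\sim p'b$ and $f'a\sim f'b$ then $a\sim b$.
\end{enumerate}
Henceforth $\sim$ is the least admissible family. It consists of the pairs derivable in finitely many steps from these rules and the axioms of an equivalence relation. We put $\overline C{}^n(S,Y)=C^n(S,Y)/{\sim}$. The \defn{$n$-th cohomology set}
\[
\HH^n(S,Y)\subseteq\overline C{}^n(S,Y)
\]
consists of the base point $[*]$ and the classes of the cocycles.
\end{definition}

By Lemma~\ref{lem:relation}, $z$ is a cocycle precisely when its value on the last face of an $(n+1)$-simplex is a function of the other faces. Coboundaries are cocycles. By construction $\overline C{}^n(S,-)$ is a separated functor, and $\HH^n(S,-)$ is a subfunctor. In degree $0$ there are no coboundaries and equality is admissible. So $\HH^0(S,-)$ is $\Hom(Q_0S,-)$ with a base point adjoined.

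A family of morphisms $u_m\colon S_m\to S'_m$ which commutes with the faces will be called a \defn{semisimplicial map}. It induces maps of horn objects, so precomposition with $u_n$ preserves cocycles. Precomposition also preserves coboundaries, so the relations `$au_n\sim bu_n$' on the sets $C^n(S',Y)$ form an admissible family. Hence $u$ induces a natural transformation $u^*\colon\HH^n(S',-)\Rightarrow\HH^n(S,-)$.

\begin{lemma}\label{lem:evaluate}
Let $F$ be separated, and let $x\in FS_n$ be sent to the base point by every $Fd_i$. Then $a\sim b$ implies $(Fa)(x)=(Fb)(x)$, where $(F{*})(x)$ means the base point.
\end{lemma}
\begin{proof}
The relations `$(Fa)(x)=(Fb)(x)$' satisfy (C1) by the assumption on $x$, (C2) by functoriality, and (C3) because $F$ is separated.
\end{proof}

\begin{theorem}[Homotopical Yoneda lemma]\label{thm:main}
Let $T\colon\X\to\Y$ be a simplicially right exact functor from an exact category to a pointed exact category. Let $S$ be a Kan object in $\X$ and let $n\geq0$. For each $U$ in $\Y$ there is a bijection
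\[
\Phi\colon\Hom_\Y(U,\pi_nTS)\xrightarrow{\ \cong\ }\Nat\bigl(\HH^n(S,-),\Hom_\Y(U,T-)\bigr),
\]
natural in $U$, in $T$ and with respect to semisimplicial maps of $S$. It satisfies
\begin{equation}\label{eq:pairing}
\Phi([x])[z]=Tz\circ x
\end{equation}
for every cocycle $z$ and every $x\colon U\to Z_nTS$ with class $[x]\colon U\to\pi_nTS$.

If $\Y$ is a pointed variety, this gives an isomorphism of algebras
\[
\Nat(\HH^n(S,-),T)\cong\pi_nTS,
\]
where the operations on the left are pointwise.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:Q} and~\ref{app:pi}, the object $\pi_nTS$ is the joint kernel of the morphisms $T\bar d_i\colon TQ_nS\to TS_{n-1}$. For $y\colon U\to\pi_nTS\subseteq TQ_nS$ define
\[
\Phi(y)[z]=T\bar z\circ y,\qquad\Phi(y)[*]=0.
\]

\emph{Step 1: $\Phi(y)$ is well defined.} Pulling back $Z_nTS\to\pi_nTS$ along $y$ gives a regular epimorphism $e\colon U'\to U$ and a morphism $x\colon U'\to Z_nTS$ with $Tq\circ x=ye$. Then $T\bar z\circ ye=Tz\circ x$. Lemma~\ref{lem:evaluate}, applied to $F=\Hom(U',T-)$, shows that this morphism depends only on the class of $z$, and that it vanishes if $z\sim*$. Since $e$ is an epimorphism, the same holds for $T\bar z\circ y$.

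Equation \eqref{eq:pairing}, the naturality of $\Phi(y)$ and the naturality of $\Phi$ follow directly from the definition.

\emph{Step 2: $\Phi$ is bijective.} The morphism $q$ is itself a cocycle, and $\Phi(y)[q]=y$. So $\Phi$ is injective. Given a natural transformation $\tau$, put $y=\tau[q]\colon U\to TQ_nS$. By naturality,
\[
T\bar z\circ y=\tau[\bar zq]=\tau[z]
\]
for every cocycle $z$. For $z=d_i$ this gives $T\bar d_i\circ y=\tau[*]=0$. Hence $y$ factors through $\pi_nTS$, and $\tau=\Phi(y)$.

If $\Y$ is a pointed variety, take $U$ free on one generator. The inverse $\tau\mapsto\tau[q]$ of $\Phi$ is then a homomorphism.
\end{proof}

\begin{remark}
For constant $S$ and $n=0$, Theorem~\ref{thm:main} is the ordinary Yoneda isomorphism. For the identity functor of $\Set_*$, it describes the underlying sets of the homotopy groups of any pointed Kan complex.
\end{remark}

\section{Background on Mal'tsev and Semiabelian Categories}\label{sec:background}

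Here we list the known facts used in the remaining sections. A general reference is~\cite{BB}.

\subsection{Mal'tsev Categories}\label{maltsev}
A finitely complete category is \defn{Mal'tsev} if all its reflexive relations are equivalence relations. An exact Mal'tsev category has the following properties.
\begin{enumerate}
\item[(M1)] Every simplicial object is Kan~\cite{CKP}.
\item[(M2)] In a pullback of two split epimorphisms, the induced sections of the two projections are jointly epimorphic~\cite{Bourn96}.
\item[(M3)] Consider a commutative square of shape \eqref{eq:square}, not necessarily a pullback. If $p$ and $p'$ are regular epimorphisms, and $f$ and $f'$ have sections $s$ and $s'$ with $p's'=sp$, then $W\to E\times_BD$ is a regular epimorphism~\cite{Bourn03}.
\item[(M4)] If $c$ is the coequaliser of a reflexive pair $X_1\rightrightarrows X_0$, then $X_1\to\Eq(c)$ is a regular epimorphism.
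\end{enumerate}
The last property holds because the image of $X_1$ in $X_0\times X_0$ is an equivalence relation with coequaliser $c$.

\subsection{Semiabelian Categories}\label{semiabelian}
A category is \defn{semiabelian}~\cite{JMT} if it is pointed, exact and protomodular, and has binary coproducts. Such a category is Mal'tsev. Its monomorphisms are the morphisms with zero kernel, and each regular epimorphism is the cokernel of its kernel.

For a simplicial object $K$, a homotopy starting at the zero $n$-simplex is an element of the Moore object $N_{n+1}K=\bigcap_{i\leq n}\Ker(d_i)$. So the kernel of $Z_nK\to\pi_nK$ is $d_{n+1}(N_{n+1}K)$, and $\pi_nK$ is the Moore homology $\Ho_nK$.

A functor $T$ between semiabelian categories is \defn{sequentially right exact}~\cite[Definition~3.1]{PV} if it preserves exact sequences of the form $X''\to X\to X'\to0$. In particular, if $c$ is a regular epimorphism with kernel $k$, then $Tc$ is a regular epimorphism whose kernel is the image of $Tk$. Taking $c=k=1_0$ shows that $T0=0$.

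\section{Cohomology with Arbitrary Coefficients}\label{sec:cohomology}

We now justify the name `cohomology' by showing that $\HH^n$ is homotopy invariant and that it extends the usual theory.

Recall that a \defn{homotopy} between semisimplicial maps $u,v\colon S\to S'$ consists of morphisms $h_j\colon S_m\to S'_{m+1}$, for $0\leq j\leq m$, such that $d_0h_0=u_m$, $d_{m+1}h_m=v_m$, $d_jh_j=d_jh_{j-1}$ for $j\geq1$, and
\[
d_ih_j=h_{j-1}d_i\quad(i<j),\qquad d_ih_j=h_jd_{i-1}\quad(i>j+1).
\]

\begin{theorem}\label{thm:homotopy}
Homotopic semisimplicial maps $u,v\colon S\to S'$ between Kan objects of an exact category induce the same transformation $\HH^n(S',-)\Rightarrow\HH^n(S,-)$.
\end{theorem}
\begin{proof}
Consider the $h_j\colon S_n\to S'_{n+1}$. Put $a_j=d_jh_j$ for $0\leq j\leq n$, and $a_{n+1}=v_n$. Then $a_0=u_n$ and $d_{j+1}h_j=a_{j+1}$. It suffices to show that $za_j\sim za_{j+1}$ for every cocycle $z\colon S'_n\to Y$.

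We compare the faces of $h_j$ and of $s_ja_j$. Both have $j$-th face $a_j$. For $i\notin\{j,j+1\}$ the morphism $d_ih_j$ is a coboundary. So is $d_is_ja_j$, since it equals $s_{j-1}d_{j-1}d_ih_j$ for $i<j$ and $s_jd_jd_ih_j$ for $i>j+1$. Thus $d_ih_j\sim d_is_ja_j$ for all $i\neq j+1$.

Write $\lambda=\lambda_{\widehat{j+1}}$. Lemma~\ref{lem:horn}(iii), applied to $S'$ and the separated functor $\overline C{}^n(S,-)$, gives $\lambda h_j\sim\lambda s_ja_j$. By Lemma~\ref{lem:relation}, $zd_{j+1}$ factors through $\lambda$. Hence (C2) yields
\[
za_{j+1}=zd_{j+1}h_j\sim zd_{j+1}s_ja_j=za_j.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:abelian}
Let $S$ be a simplicial object and $A$ an abelian group object in an exact Mal'tsev category $\X$. For $n\geq1$ there is a bijection
\[
\HH^n(S,A)\cong\Ho^n\Hom_\X(S,A),
\]
natural in $S$ and with respect to homomorphisms of $A$.
\end{theorem}
\begin{proof}
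Write $G=\Hom_\X(-,A)$ and $F=\Hom_\ZZ(G(-),\QQ/\ZZ)$. We use that a homomorphism of abelian groups is surjective if and only if its $\QQ/\ZZ$-dual is injective.

\emph{Step 1: $F$ is separated.} Given \eqref{eq:square}, we must show that $GW=p'^*GE+f'^*GD$. Let $g\in GW$. After subtracting $gs'f'$ we may assume that $gs'=0$. The morphisms $r_1$ and $f'\times f'$ exhibit
\begin{equation}\label{eq:local}
\Eq(p')\cong W\times_D\Eq(p)
\end{equation}
as the pullback of the split epimorphisms $f'\colon W\to D$ and $r_1\colon\Eq(p)\to D$. The induced sections are the diagonal $W\to\Eq(p')$ and $s'\times s'\colon\Eq(p)\to\Eq(p')$. The morphisms $gr_1$ and $gr_2$ agree on the first, and both vanish on the second. So they are equal by (M2), and $g$ factors through the regular epimorphism $p'$.

\emph{Step 2: for $a,b\in GS_n$ we have $a\sim b$ if and only if $a-b$ lies in $B^n=\sum_{i=0}^nd_i^*GS_{n-1}$.} The product $A\times A$ is a half-split pullback over the terminal object. For a coboundary $c\in GS_n$ we have $c\sim*\sim0$, hence $\langle b,c\rangle\sim\langle b,0\rangle$ by (C3). Composing with the addition of $A$ gives $b+c\sim b$. As every element of $B^n$ is a sum of coboundaries, this proves `if'.

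Conversely, let $a\sim b$. A character $x$ of $GS_n$ which vanishes on $B^n$ is an element of $FS_n$ with zero faces. By Lemma~\ref{lem:evaluate}, $(Fa)(x)=(Fb)(x)$ in $FA$. Evaluating at $1_A\in GA$ gives $x(a)=x(b)$. Characters separate the elements of $GS_n/B^n$, so $a-b\in B^n$.

\emph{Step 3: $z\in GS_n$ is a cocycle if and only if $zd_{n+1}\in\sum_{i=0}^nd_i^*GS_n$.} Put $\Lambda=\Lambda^{n+1}_{\widehat{n+1}}S$. By Lemma~\ref{lem:relation}, $z$ is a cocycle if and only if $zd_{n+1}$ lies in the image of $G\Lambda\to GS_{n+1}$. By Step~1 and Lemma~\ref{lem:horn}(iii), the map $\bigoplus_{i=0}^nGS_n\to G\Lambda$ is surjective. The claim follows.

Steps 2 and 3 identify $\HH^n(S,A)$ with the $n$-th cohomology of the complex
\[
N^m=GS_m\Big/\sum_{i<m}d_i^*GS_{m-1},\qquad d_{m+1}^*\colon N^m\to N^{m+1}.
\]
This is the Moore complex of $GS$, viewed as a simplicial object of $\Ab^{\mathrm{op}}$. By the normalisation theorem~\cite[Theorem~8.3.8]{Weibel}, its cohomology is that of the unnormalised complex $\Hom_\X(S,A)$.
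\end{proof}

Slices of exact Mal'tsev categories are again exact Mal'tsev, and their abelian group objects are the Beck modules. So Theorem~\ref{thm:abelian} includes cohomology with twisted coefficients.

\section{Yoneda's Isomorphism Commutes with Homotopy: Semiabelian Case}\label{sec:semiabelian}

Here we determine all functors with semiabelian codomain for which the conclusion of Theorem~\ref{thm:main} holds. Then we turn to derived functors and examples.

\begin{lemma}\label{lem:criterion}
Let $T$ be a functor from an exact category to a semiabelian category which satisfies \emph{(R1)}. Then $T$ satisfies \emph{(R2)} if and only if $\Ker(Tp')\cap\Ker(Tf')=0$ for every half-split pullback \eqref{eq:square}.
\end{lemma}
\begin{proof}
The comparison $TW\to TE\times_{TB}TD$ is a regular epimorphism by (M3), and its kernel is the given intersection.
\end{proof}

For Birkhoff reflectors the next result is known; see~\cite[Lemma~5.2]{EG} and~\cite{GR}.

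\begin{proposition}\label{prop:sequential}
Every sequentially right exact functor $T$ between semiabelian categories is simplicially right exact.
\end{proposition}
\begin{proof}
Let $c$ be a regular epimorphism with kernel $k$. Since $\langle0,k\rangle$ factors through $\Eq(c)$ and $T0=0$, a morphism which coequalises $Tr_1$ and $Tr_2$ vanishes on $Tk$. As $Tc$ is the cokernel of $Tk$, this proves (R1).

In \eqref{eq:square}, let $k$ be the kernel of $p$. Then $s'k$ is the kernel of $p'$, so $\Ker(Tp')$ is the image of $Ts'\circ Tk$. It is therefore contained in the subobject $Ts'\colon TD\to TW$, on which $Tf'$ is a monomorphism. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\begin{corollary}[Homological Yoneda lemma: non-abelian codomain]\label{cor:semiabelian}
Let $T\colon\X\to\Y$ be a sequentially right exact functor between semiabelian categories. For every simplicial object $S$ in $\X$ and every $n\geq0$ there is a natural bijection
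\[
\Nat\bigl(\HH^n(S,-),\Hom_\Y(U,T-)\bigr)\cong\Hom_\Y(U,\Ho_nTS).
\]
If $\Y$ is a variety, then $\Nat(\HH^n(S,-),T)\cong\Ho_nTS$ as algebras.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:main} with Proposition~\ref{prop:sequential}, (M1) and~\ref{semiabelian}.
\end{proof}

\begin{remark}
For $\Y=\Ab$ we recover \eqref{eq:PV}. Indeed, $T$ then inverts the units $\eta_Y\colon Y\to\ab(Y)$ by~\cite[Theorem~3.4]{PV}. So, for any $F\colon\X\to\Set_*$, a transformation $\tau\colon F|_{\Ab(\X)}\Rightarrow T|_{\Ab(\X)}$ extends uniquely to $\X$, namely by $(T\eta_Y)^{-1}\circ\tau_{\ab(Y)}\circ F\eta_Y$. Moreover, a natural transformation between the underlying pointed sets of two additive functors is additive. Now use Theorem~\ref{thm:abelian} for $n\geq1$, and Yoneda's lemma for $n=0$.
\end{remark}

\begin{theorem}\label{thm:converse}
For an arbitrary functor $T\colon\X\to\Y$ from an exact category to a semiabelian category, the following are equivalent:
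\begin{enumerate}[(i)]
\item $T$ is simplicially right exact;
\item for every Kan object $S$ and every $n\geq0$ there are bijections
\[
\Phi\colon\Hom_\Y(U,\Ho_nTS)\to\Nat\bigl(\HH^n(S,-),\Hom_\Y(U,T-)\bigr)
\]
which are natural in $U$ and satisfy \eqref{eq:pairing};
\item such bijections exist for $n=0$ and $n=1$ whenever $S$ is the nerve of an equivalence relation.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} shows that (i) implies (ii). Nerves of equivalence relations are Kan, so (ii) implies (iii). Assume (iii).

\emph{Step 1: $T$ satisfies \emph{(R1)}.} Let $S$ be the nerve of an equivalence relation, with coequaliser $q\colon S_0\to Q_0S$. For $n=0$ the codomain of $\Phi$ is $\Hom(U,TQ_0S)$, by Yoneda's lemma. Being natural in $U$, the bijection $\Phi$ comes from an isomorphism $\Ho_0TS\to TQ_0S$. By \eqref{eq:pairing} with $x=1_{TS_0}$ and $z=q$, its composite with $TS_0\to\Ho_0TS$ is $Tq$. So $Tq$ is the coequaliser of $Td_0$ and $Td_1$.

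\emph{Step 2: for $S$ as above and $w\colon U\to TS_2$, if $Td_0\circ w=Td_1\circ w=0$ then $Td_2\circ w=0$.} A $1$-simplex of $S$ is determined by its faces. So $Q_1S=S_1$, and $1_{S_1}$ is a cocycle. The morphism $x=Td_2\circ w$ factors through $Z_1TS$, and $[x]=[0]$. By \eqref{eq:pairing},
\[
x=\Phi([x])[1_{S_1}]=\Phi([0])[1_{S_1}]=0.
\]

Now fix a half-split pullback \eqref{eq:square}, and let $k\colon K\to TW$ be the inclusion of $\Ker(Tp')\cap\Ker(Tf')$. By Lemma~\ref{lem:criterion} it remains to show that $k=0$.

\emph{Step 3: suppose $p$ has a section $t$.} Let $S$ be the nerve of the kernel pair of $W\to B$. Write generalised elements of $W$ as pairs $(\xi,\zeta)$ with $f\xi=p\zeta=b$. Define $\theta\colon W\to S_2=W\times_BW\times_BW$ by
\[
\theta(\xi,\zeta)=\bigl((\xi,tb),\,(sb,\zeta),\,(sb,tb)\bigr).
\]
The face $d_i$ deletes the entry in position $i\in\{0,1,2\}$. So $d_0\theta$ factors through $f'$, and $d_1\theta$ factors through $p'$. Step~2, applied to $w=T\theta\circ k$, gives $T(d_2\theta)\circ k=0$. But $d_2\theta$ has the retraction $((\xi,\zeta),(\xi',\zeta'))\mapsto(\xi,\zeta')$. Hence $k=0$.

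\emph{Step 4: $p$ is any regular epimorphism.} By Step~1 and (M4), the morphism $T\Eq(p')\to\Eq(Tp')$ is a regular epimorphism. Pulling it back along $\langle0,k\rangle$, we find a regular epimorphism $e\colon U\to K$ and a morphism $\rho\colon U\to T\Eq(p')$ with
\[
Tr_1\circ\rho=0,\qquad Tr_2\circ\rho=ke.
\]
Put $\ell=T(f'\times f')\circ\rho\colon U\to T\Eq(p)$. Since $Tf'\circ k=0$, we have $Tr_1\circ\ell=Tr_2\circ\ell=0$. Consequently $\rho'=T(s'\times s')\circ\ell$ satisfies
\[
Tr_1\circ\rho'=Tr_2\circ\rho'=0,\qquad T(f'\times f')\circ\rho'=\ell.
\]
Step~3 applies to the pullback of split epimorphisms \eqref{eq:local}, and shows that $Tr_1$ and $T(f'\times f')$ are jointly monomorphic. Therefore $\rho=\rho'$. It follows that $ke=0$, and so $k=0$.
\end{proof}

\begin{remark}
In degree $1$ this proof uses only that $Tz\circ x$ depends on $x$ through its homology class. So no other equivalence relation on the cocycles of positive degree would give an isomorphism satisfying \eqref{eq:pairing} for more functors.
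\end{remark}

\subsection{Derived Functors}
Let $\X$ be an exact Mal'tsev category with finite coproducts and enough regular projectives. Every object $X$ then has a \defn{simplicial projective resolution} $P\to X$. This is an augmented simplicial object with all $P_m$ projective, such that $P_0\to X$ and the comparisons from the $P_m$ to the simplicial kernels are regular epimorphisms. By~\cite[Theorem~2.4]{TV}, each morphism $X\to X'$ lifts to a semisimplicial map of resolutions, uniquely up to homotopy. So, by Theorem~\ref{thm:homotopy},
\[
\EExt^n(X,Y)=\HH^n(P,Y)
\]
is independent of $P$ and defines a functor $\X^{\mathrm{op}}\times\X\to\Set_*$. For semiabelian $\X$, abelian $Y$ and $n\geq1$, it is the group $\mathrm{Ext}^n(X,Y)$ of~\cite{PV}, by Theorem~\ref{thm:abelian}. As usual we put $\Ld_nT(X)=\pi_nTP$.

\begin{theorem}\label{thm:derived}
Let $\X$ be as above, and let $T$ be a simplicially right exact functor from $\X$ to a pointed variety. For $n\geq0$ there is an isomorphism, natural in $X$ and $T$,
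\[
\Nat(\EExt^n(X,-),T)\cong\Ld_nT(X).
\]
This applies to the reflector of a semiabelian variety onto any subvariety.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} to $P$. A reflector onto a subvariety satisfies (R1) because it is a left adjoint, and (R2) by~\cite[Lemma~5.2]{EG}.
\end{proof}

\begin{example}[Nilpotent multipliers]
Let $T_cG=G/\gamma_{c+1}G$ be the reflection of a group $G$ into the groups of class at most $c$. The $c$-nilpotent multiplier $M^{(c)}(G)$ is $\Ld_1T_c(G)$; see~\cite{BE}. Hence
\[
M^{(c)}(G)\cong\Nat(\EExt^1(G,-),T_c)\qquad\text{for all }c\geq1.
\]
So the single functor $\EExt^1(G,-)$ determines all of these multipliers. Since all $T_c$ agree on abelian groups, the left hand side of \eqref{eq:PV} would give the Schur multiplier for every $c$.
\end{example}

\begin{example}[Homotopy groups]
Let $GK$ be Kan's loop group of a reduced simplicial set $K$. Then $\Ho_n(GK)\cong\pi_{n+1}|K|$, and $\Ho^n\Hom(GK,A)\cong\Ho^{n+1}(K;A)$ for abelian $A$; see~\cite[\S26]{May}. Corollary~\ref{cor:semiabelian} gives
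\[
\pi_{n+1}|K|\cong\Nat(\HH^n(GK,-),1_{\Gp}).
\]
If $K$ is the $2$-sphere, the functor $\HH^2(GK,-)$ is trivial on all abelian groups, and yet its natural transformations to $1_\Gp$ form an infinite cyclic group.
\end{example}

\begin{example}[Beyond sequential right exactness]\label{ex:larger}
Let $\X$ be the category of finite groups $G=V\rtimes H$, with $V$ an elementary abelian $3$-group and $H$ an elementary abelian $2$-group. These are the finite members of a locally finite variety, so $\X$ is semiabelian. Define $T\colon\X\to\Ab$ by $TG=[G,G]$.

By Maschke's theorem, $V$ is a direct sum of one-dimensional representations of $H$, and $[G,G]$ is the sum of the non-trivial ones. So every normal subgroup $N'$ of $G$ contained in $[G,G]$ satisfies $[N',G]=N'$. Hence, for any normal subgroup $N$, the surjection $TG\to T(G/N)$ has kernel $N\cap[G,G]=[N,G]$. For $x\in N$ and $g\in G$ the element $(1,[x,g])=[(1,x),(g,g)]$ lies in $T(G\times_{G/N}G)$, and this proves (R1). Since $TW\subseteq W$, Lemma~\ref{lem:criterion} gives (R2).

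Thus Theorem~\ref{thm:main} applies to $T$. However, $T$ sends the short exact sequence $C_3\to\Sigma_3\to C_2$ to $0\to C_3\to0$, so it is not sequentially right exact. In fact $T$ vanishes on $\Ab(\X)$, and \eqref{eq:PV} fails for it already in degree $0$.
\end{example}

\section{Universal Coefficients}\label{sec:UCT}

Let $T\colon\X\to\R$ be the reflector of a semiabelian variety onto a subvariety. Following~\cite{PV}, we call $X$ \defn{$n$-acyclic} if $\Ld_iT(X)=0$ for $0\leq i\leq n$. In this section we compute the first non-trivial functor $\EExt^n(X,-)|_\R$. For $\R$ contained in $\Ab(\X)$, Theorem~\ref{thm:UCT} and Corollary~\ref{cor:acyclic} are covered by~\cite[Theorems 6.5 and 6.4]{PV}. A subscript indicates the category in which $\HH^n$ is formed.

\begin{lemma}\label{lem:change}
For a simplicial object $S$ of $\X$ there is a bijection $\HH^n_\X(S,M)\cong\HH^n_\R(TS,M)$, natural in the object $M$ of $\R$.
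\end{lemma}
\begin{proof}
Composition with the unit $\eta\colon S_n\to TS_n$ is a bijection $C^n(TS,M)\to C^n(S,M)$, with inverse $a\mapsto Ta$ when $TM$ is identified with $M$. Cocycles correspond by Proposition~\ref{prop:Q}, and coboundaries correspond by adjointness.

Both $T$ and the inclusion $\R\to\X$ send half-split pullbacks to half-split pullbacks. Hence the relations `$a\eta\sim b\eta$' on the sets $C^n(TS,M)$ are admissible in $\R$, and the relations `$Ta\sim Tb$' on the sets $C^n(S,Y)$ are admissible in $\X$. So the bijection and its inverse both respect $\sim$.
\end{proof}

\begin{theorem}[Universal coefficient theorem]\label{thm:UCT}
If $n\geq1$ and $X$ is $(n-1)$-acyclic, then there is a bijection, natural in the object $M$ of $\R$,
\[
\EExt^n(X,M)\cong\Hom_\R(\Ld_nT(X),M).
\]
\end{theorem}
\begin{proof}
We use Quillen's simplicial model structure on simplicial algebras~\cite[II.4]{Quillen}, whose weak equivalences and fibrations are those of the underlying simplicial sets. By (M1) all objects are fibrant. Choose a cofibrant resolution $P\to X$. The inclusion $\R\to\X$ preserves trivial fibrations, so $TP$ is cofibrant.

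Let $E\subseteq TP$ be the simplicial subalgebra of those simplices which vanish on their $(n-1)$-skeleton. This is the Eilenberg subcomplex; since $TP$ is $(n-1)$-connected, its inclusion is a weak equivalence~\cite[\S8]{May}. Construct a trivial fibration $K\to E$ from a free simplicial $\R$-algebra by adjoining generators degree by degree, as in~\cite[II.4]{Quillen}. As $E_i=0$ for $i<n$, no generators are needed in those degrees, and $K_i=0$ for $i<n$.

The composite $K\to TP$ is a weak equivalence between objects which are cofibrant and fibrant, hence a simplicial homotopy equivalence. By Lemma~\ref{lem:change} and Theorem~\ref{thm:homotopy},
\[
\EExt^n(X,M)\cong\HH^n_\R(TP,M)\cong\HH^n_\R(K,M).
\]
Since $K_{n-1}=0$, the only coboundaries of $K$ in degree $n$ are the zero morphisms. So the family which identifies $*$ with $0$, and nothing else, is admissible. Moreover $Z_nK=K_n$, so that $Q_nK=\Ho_nK\cong\Ld_nT(X)$. Therefore $\HH^n_\R(K,M)\cong\Hom_\R(\Ld_nT(X),M)$.
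\end{proof}

\begin{corollary}\label{cor:acyclic}
An object $X$ is $n$-acyclic if and only if, for all $M$ in $\R$, the pointed sets $\Hom_\X(X,M)$ and $\EExt^i(X,M)$, $1\leq i\leq n$, are trivial.
\end{corollary}
\begin{proof}
For $n=0$ this follows from $\Hom_\X(X,M)\cong\Hom_\R(TX,M)$. If $X$ is $(n-1)$-acyclic, then by Theorem~\ref{thm:UCT} the functor $\EExt^n(X,-)|_\R$ is trivial precisely when $\Ld_nT(X)=0$. Now use induction on $n$.
\end{proof}

\appendix

\section{Homotopical Considerations}\label{sec:appendix}

The material of this appendix is classical for simplicial sets~\cite{May}. We state it for a simplicial object $S$ in an exact category. In exact Mal'tsev categories, the quotient $Q_1S$ below is the object of arrows of Duvieusart's fundamental groupoid~\cite{Duvieusart}.

\subsection{Horns}\label{app:horns}
Let $m\geq1$ and let $I$ be a non-empty proper subset of $[m]=\{0,\dots,m\}$. Let $L^m_I\subset\Delta^m$ consist of the simplices which omit some vertex in $I$. The \defn{horn object} $\Lambda^m_IS$ is the finite limit which represents the maps $L^m_I\to S$. Explicitly, it is the object of families $(x_i)_{i\in I}$ in $S_{m-1}$ with $d_ix_j=d_{j-1}x_i$ for $i<j$. The faces induce a morphism
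\[
\lambda_I=(d_i)_{i\in I}\colon S_m\to\Lambda^m_IS.
\]
We write $\hat k$ for $[m]\setminus\{k\}$. The object $S$ is \defn{Kan} if $\lambda_{\hat k}$ is a regular epimorphism for all $m\geq1$ and $0\leq k\leq m$.

\subsection{The Homotopy Relation}
A \defn{homotopy} from an $n$-simplex $x$ to an $n$-simplex $x'$ is an $(n+1)$-simplex $h$ with $d_ih=d_is_nx$ for $i\leq n$ and $d_{n+1}h=x'$. The simplicial identities then force $x$ and $x'$ to have the same faces. The \defn{homotopy relation} is the image of the object of homotopies in $S_n\times S_n$.

\begin{lemma}\label{lem:relation}
If $S$ is Kan, the homotopy relation $R$ on $S_n$ is an equivalence relation. For $0\leq k\leq n+1$, the image of $d_k\times d_k\colon\Eq(\lambda_{\hat k})\to S_n\times S_n$ is contained in $R$, with equality for $k=n+1$.

Consequently, if $q\colon S_n\to Q_nS$ denotes the quotient by $R$, then each $qd_k$ factors through $\lambda_{\hat k}$. Moreover, a morphism $g$ factors through $q$ if and only if $gd_{n+1}$ factors through $\lambda_{\widehat{n+1}}$.
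\end{lemma}
\begin{proof}
The hypothesis and the first two claims involve only finite limits and images. By Barr's embedding theorem~\cite{Barr}, it suffices to check them for simplicial sets. There the first claim is~\cite[Proposition~3.2]{May}.

Let $w$ and $w'$ be $(n+1)$-simplices with $d_iw=d_iw'$ for $i\neq k$. If $k\leq n$, put $y_i=d_is_{n+1}w$ for $i\leq n+1$, $i\neq k$, and $y_{n+2}=w'$. These form a horn. If $y$ fills it, then $d_ky$ is a homotopy from $d_kw$ to $d_kw'$. If $k=n+1$, use instead the horn with $y_i=d_is_nw$ for $i\leq n$ and $y_{n+1}=w'$, and take $d_{n+2}y$.

Conversely, a homotopy $h$ from $x$ to $x'$ gives the element $(s_nx,h)$ of $\Eq(\lambda_{\widehat{n+1}})$, whose image is $(x,x')$. The remaining claims follow because $\lambda_{\hat k}$ is the coequaliser of its kernel pair.
\end{proof}

\subsection{Homotopy Objects}\label{app:pi}
Let $K$ be a Kan object in a pointed exact category. Put $Z_0K=K_0$ and $Z_nK=\bigcap_{i=0}^n\Ker(d_i)$ for $n\geq1$. The \defn{homotopy object} $\pi_nK$ is the image of $Z_nK$ in $Q_nK$. Thus $\pi_0K=Q_0K$ is the coequaliser of $K_1\rightrightarrows K_0$.

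For $n\geq1$ the faces factor as $d_i=\bar d_iq$. So $Z_nK$ is the inverse image of the joint kernel of the $\bar d_i$ under the regular epimorphism $q$, and therefore
\[
\pi_nK=\bigcap_{i=0}^n\Ker(\bar d_i\colon Q_nK\to K_{n-1}).
\]

\end{document}
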